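\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\Lie{{\mathscr Lie}}
\def\PL{{\mathscr{PL}}}
\def\sP{{\mathscr P}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\vac{{\mathbf 1}}
\def\Mbar{\overline{M}}
\def\ch{\operatorname{ch}}
\def\ord{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Compatible brackets and free vertex algebras with a gap]{Compatible brackets and combinatorial bases for free vertex algebras with a weight gap}
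\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graded Lie conformal algebra has gap $k$ if all its weights are at least $k$. We show that its zero modes then carry $k$ products subject to quadratic identities, which define Lie algebras for $k=1$ and pre-Lie algebras for $k=2$. For the free algebra with gap $k$ on generators of weight $k$, we prove that the zero modes are freely generated under these products. Their multilinear part has the same tree basis as that of the free Lie algebra with $k$ compatible brackets. We determine the Zhu algebra and the character of the enveloping vertex algebra, and give a perfect pairing between the multilinear part of the Zhu algebra and the logarithmic $k$-canonical forms on $\Mbar_{0,n+2}$. For $k=2$ the Zhu algebra is the Grossman--Larson algebra of rooted forests.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$ and fix an integer $k\ge1$. Let $X=\{x_1<\dots<x_n\}$ be an ordered alphabet. Lie brackets on one vector space are {\it compatible} if all their linear combinations are Lie brackets. Write $\Lie_k(n)$ for the multilinear part of the free algebra on $X$ with $k$ compatible Lie brackets. The symmetric algebra of this free algebra is the free algebra with $k$ compatible Poisson brackets, and we write $\sP_k(n)$ for its multilinear part. For $k=1$ the two dimensions are $(n-1)!$ and $n!$. For $k=2$ they are $n^{n-1}$ and $(n+1)^{n-1}$, as was conjectured by Feigin and proved by Dotsenko and Khoroshkin \cite{DK1} and by Liu \cite{Liu}. In this paper we show that, for every $k$, the same numbers and the same trees describe a universal vertex algebra.

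Recall that a {\it graded Lie conformal algebra} is a space $L=\bigoplus_{w\in\ZZ}L_w$ with an operator $\partial:L_w\to L_{w+1}$ and bilinear products $a_{(j)}b$, $j\ge0$, which satisfy the axioms of the singular part of an operator product expansion \cite[\S2.7]{Kac}. If $a\in L_w$, we call $\Delta_a=w$ its {\it weight} and put $Ha=wa$. The weight of $a_{(j)}b$ is $\Delta_a+\Delta_b-j-1$. We say that $L$ has {\it gap $k$} if $L_w=0$ for $w<k$. For example, if $W=\CC\vac\oplus W_k\oplus W_{k+1}\oplus\cdots$ is a graded vertex algebra, then $W/\CC\vac$ has gap $k$. For $k=2$ such $W$ are called {\it OZ vertex algebras}; the Moonshine module is the best known. The space of {\it zero modes} of $L$ is
$$Z(L)=L/(\partial+H)L.$$

Let $L^k(X)$ be the free Lie conformal algebra with gap $k$ on $X$, each letter having weight $k$. Its enveloping vertex algebra $V^k(X)$ is the {\it free vertex algebra with gap $k$}. For $k=1$ these are the current algebra and the vacuum module of the free Lie algebra. For $k\ge2$ the gap imposes relations on products of every length, and the size of $L^k(X)$ is not apparent from the definition.

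We define a {\it pre-Lie algebra of level $k$} to be a vector space with bilinear operations $[\cdot,\cdot]_{i,j}$, where $i,j\ge0$ and $i+j\le k-1$, such that
\begin{itemize}
\item[(S)] $[a,b]_{i,j}+[b,a]_{j,i}=0$,
\item[(D)] $[a,b]_{i,j}=[a,b]_{i+1,j}+[a,b]_{i,j+1}$ if $i+j\le k-2$,
\item[(J)] $[a,[b,c]_{j,l}]_{i,j+l}=[[a,b]_{i,j},c]_{i+j,l}-[[a,c]_{i,l},b]_{i+l,j}$ if $i+j+l\le k-1$.
\end{itemize}
By (D), all the operations are determined by the $k$ products $a\rhd_d b=[a,b]_{0,d}$, $0\le d\le k-1$. The product $\rhd_0$ is a Lie bracket, and level $1$ gives Lie algebras. For level $2$, the bracket $\rhd_0$ is the commutator of $\rhd=\rhd_1$, and the axioms reduce to the pre-Lie identity
$$a\rhd(b\rhd c)-b\rhd(a\rhd c)=(a\rhd b-b\rhd a)\rhd c.$$
Let $\PL_k(n)$ be the multilinear part of the free pre-Lie algebra of level $k$ on $X$. Our main results are the following three theorems.

\begin{thm}\label{main1}
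If $L$ has gap $k$, then $Z(L)$ is a pre-Lie algebra of level $k$, with
\begin{equation}\label{product}
a\rhd_d b=\sum_{j=0}^{\Delta_a-1}\binom{\Delta_a-1}{j}\binom{\Delta_b-1}{d}\binom{\Delta_a+\Delta_b-j-2}{d}^{-1}a_{(j)}b .
\end{equation}
Moreover, $Z(L^k(X))$ is the free pre-Lie algebra of level $k$ on $X$.
\end{thm}

\begin{thm}\label{main2}
The $k$-colored combs (Definition \ref{comb}) form a basis for $\PL_k(n)$, so that $\dim\PL_k(n)=\dim\Lie_k(n)$. The Zhu algebra of $V^k(X)$ is a free associative algebra, and its multilinear part has dimension $\dim\sP_k(n)$. For $k=2$ it is the Grossman--Larson algebra of rooted forests with vertices labeled by $X$.
\end{thm}

For $\alpha\in\ZZ_{\ge0}^n$, we write $A[\alpha]$ for the part of a free algebra $A$ in which each $x_i$ occurs $\alpha_i$ times, and $A[n]$ for the multilinear part. The {\it character} of a weight-graded $A$ is $\ch A=\sum\dim A[\alpha]_w\,y^\alpha s^w$.

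\begin{thm}\label{main3}
Let $v_\alpha=\dim Z(L^k(X))[\alpha]$, and define series $c_j$ in $y_1,\dots,y_n$ by
$$C(s)=\prod_{\alpha\ne0}\prod_{j\ge1}(1-y^\alpha s^j)^{v_\alpha}=\sum_{j\ge0}c_js^j.$$
Then the numbers $v_\alpha$ are determined by
\begin{equation}\label{witt}
c_{k-1}\prod_{\alpha\ne0}(1-y^\alpha)^{v_\alpha}=\delta_{k,1}-(y_1+\dots+y_n),
\end{equation}
and
\begin{equation}\label{character}
\ch V^k(X)=\frac{c_0+c_1s+\dots+c_{k-1}s^{k-1}}{C(s)}.
\end{equation}
\end{thm}

For $k=1$, equation \eqref{witt} is Witt's identity for free Lie algebras. For $k=2$ it is Cayley's equation for rooted trees.

The idea of the proof is to trap the dimension of $\PL_k(n)$ between two equal numbers. Section \ref{combs} introduces colored combs, and section \ref{candidate} shows that they span $\PL_k(n)$. In section \ref{modes} we construct the products \eqref{product} and show that $X$ generates $Z(L^k(X))$. In section \ref{correlation} we identify the dual of the free vertex algebra with sections of line bundles on the moduli space of stable rational curves. A vanishing theorem then gives a recursion for the character, with generators of arbitrary weights (Theorem \ref{general}). In section \ref{wittsec} we solve the recursion and obtain Theorem \ref{main3}. Section \ref{proofs} completes the proofs of Theorems \ref{main1} and \ref{main2}, and section \ref{pairing} gives the pairing with pluricanonical forms (Theorem \ref{main4}). Section \ref{questions} contains some open questions.

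We close with the earlier work on which we build. Gonz\'alez D'Le\'on \cite{GD} computed the dimension of $\Lie_k(n)$ and found its comb basis, answering a question of Liu. Chapoton and Livernet \cite{CL} described free pre-Lie algebras by rooted trees. Free vertex algebras in which only the locality of the generators is prescribed were determined by Roitman \cite{R1}; see also \cite{DM}. The algebra $V^k(X)$ is a quotient of one of these. Roitman \cite{R2} also constructed OZ vertex algebras from spaces of correlation functions, and Proposition \ref{functions} follows his method. He suggested there that such generic algebras probably lack a controllable Zhu algebra. Our $V^2(X)$ is a version of them without central terms. The vanishing theorem we need is due to Keel and Tevelev \cite{KT}. The device of fixing a generating function by its behavior at $s=0$ and $s=\infty$ is modeled on Givental's treatment of cotangent line bundles on $\Mbar_{0,n}$ \cite{Gi}.

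\section{Colored combs}\label{combs}

A binary tree whose leaves are labeled by distinct letters is {\it normalized} if, at every internal vertex, the smallest letter below that vertex lies in the left subtree.

\begin{defn}\label{comb}
A {\it $k$-colored comb} is a normalized binary tree whose internal vertices are colored by $0,\dots,k-1$, such that every internal right child has a larger color than its parent. We denote by $\cC_k(n)$ the set of $k$-colored combs with leaf set $X$.
\end{defn}

A colored tree gives a monomial in $\PL_k(n)$ when we read a vertex of color $d$ as $\rhd_d$. It gives a monomial in $\Lie_k(n)$ when we read the colors as the $k$ brackets.

\begin{ex}
The nine elements of $\cC_2(3)$ are $x_1\rhd_0(x_2\rhd_1x_3)$ and the monomials $(x_1\rhd_dx_2)\rhd_ex_3$ and $(x_1\rhd_dx_3)\rhd_ex_2$ with $d,e\in\{0,1\}$.
\end{ex}

We will use the following result. The order of the colors is immaterial in it, since the brackets of $\Lie_k(n)$ can be permuted.

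\begin{thm}[{\cite[\S1.4 and \S5]{GD}}]\label{gd}
The set $\cC_k(n)$ is a basis for $\Lie_k(n)$. The series $\sum_{n\ge1}|\cC_k(n)|\,y^n/n!$ is the compositional inverse of
\begin{equation}\label{inverse}
\sum_{m\ge1}(-1)^{m-1}\binom{m+k-2}{k-1}\frac{v^m}{m!}.
\end{equation}
\end{thm}

\begin{rem}\label{polar}
Every free object $A$ in this paper is functorial in the graded vector space spanned by the letters. Since the characteristic is zero, polarization identifies $A[\alpha]$ with the coinvariants of the Young subgroup $S_\alpha$ in the multilinear part on $|\alpha|=\sum\alpha_i$ letters. Hence a natural map between such objects is injective, or bijective, as soon as it is so on all multilinear parts.
\end{rem}

\section{A basis candidate for $\PL_k(n)$}\label{candidate}

Repeated use of (D) gives
\begin{equation}\label{change}
[a,b]_{i,j}=\sum_{r=0}^i(-1)^r\binom ir\,a\rhd_{j+r}b,\qquad
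a\rhd_eb=\sum_{l=e}^d\binom{d-e}{l-e}[a,b]_{d-l,l},
\end{equation}
where $e\le d\le k-1$ in the second formula.

\begin{lem}\label{rewrite}
If $e\le d$, then $a\rhd_d(b\rhd_ec)$ is a linear combination of monomials of the forms $(a\rhd_pb)\rhd_qc$ and $(a\rhd_pc)\rhd_qb$.
\end{lem}

\begin{proof}
Apply the second formula in \eqref{change} to $b\rhd_ec$, and then (J) with $i=0$. This gives
$$a\rhd_d(b\rhd_ec)=\sum_{l=e}^d\binom{d-e}{l-e}\Big([a\rhd_{d-l}b,\,c]_{d-l,l}-[a\rhd_lc,\,b]_{l,d-l}\Big).$$
Now expand the outer operations by the first formula in \eqref{change}.
\end{proof}

\begin{prop}\label{span}
$\cC_k(n)$ spans $\PL_k(n)$.
\end{prop}

\begin{proof}
By (S) and \eqref{change}, normalized colored trees span $\PL_k(n)$. For such a tree, let $\rho$ be the sum, over the internal vertices, of the number of leaves in the right subtree. A normalized tree that is not a comb has a subtree $a\rhd_d(b\rhd_ec)$ with $e\le d$, to which we apply Lemma \ref{rewrite}. The resulting trees are normalized, because $a$ contains the smallest letter of the subtree. In each of them, $\rho$ has dropped by the number of leaves of $c$. The result follows by induction on $\rho$.
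\end{proof}

\section{Zero modes}\label{modes}

\subsection{The construction of the products}
Let $L$ have gap $k$. Its {\it mode algebra} $\fg$ is the quotient of $L\otimes\CC[t,t^{-1}]$ by the relations $(\partial a)_{(m)}=-m\,a_{(m-1)}$, where $a_{(m)}$ denotes the class of $a\otimes t^m$. It is a Lie algebra, and
\begin{align}
[a_{(m)},b_{(l)}]&=\sum_{j\ge0}\binom mj(a_{(j)}b)_{(m+l-j)},\label{bracket}\\
(a_{(j)}b)_{(m)}&=\sum_{i=0}^j(-1)^i\binom ji[a_{(j-i)},b_{(m+i)}];\label{assoc}
\end{align}
see \cite[\S2.7]{Kac}. We grade $\fg=\bigoplus_{d\in\ZZ}\fg_d$ by $\deg a_{(m)}=\Delta_a-m-1$. The map $a\mapsto a_{(\Delta_a-1-d)}$ identifies
$$\fg_d=L/(\partial+H-d)L.$$
In particular $\fg_0=Z(L)$. Since $\partial$ is a derivation of all products of $L$, the formula $Ta_{(m)}=m\,a_{(m-1)}=-(\partial a)_{(m)}$ defines a derivation $T$ of $\fg$ of degree $1$.

\begin{lem}\label{bijective}
The map $T:\fg_d\to\fg_{d+1}$ is bijective for $0\le d\le k-2$.
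\end{lem}

\begin{proof}
It is induced by the operator $H-d-1$ on $L$, and
$$(H-d-1)(\partial+H-d)=(\partial+H-d-1)(H-d).$$
By the gap, $H-d-1$ and $H-d$ are invertible. So $H-d-1$ is an automorphism of the space $L$ that carries $(\partial+H-d)L$ onto $(\partial+H-d-1)L$.
\end{proof}

\begin{prop}\label{structure}
The operations $[a,b]_{i,j}=T^{-i-j}[T^ia,T^jb]$, for $i+j\le k-1$, make $Z(L)$ a pre-Lie algebra of level $k$. Its products are given by \eqref{product}.
\end{prop}

\begin{proof}
Axioms (S), (D) and (J) are antisymmetry, the Leibniz rule for $T$, and the Jacobi identity in $\fg$. Formula \eqref{product} follows from \eqref{bracket} and from $T^db_{(\Delta_b-1)}=d!\binom{\Delta_b-1}{d}b_{(\Delta_b-1-d)}$.
\end{proof}

For $k=2$ this is the classical passage from a bijective $1$-cocycle, here $T:\fg_0\to\fg_1$, to a pre-Lie product.

\subsection{$X$ generates $Z(L^k(X))$}

\begin{prop}\label{generate}
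$Z(L^k(X))$ is generated by $X$ as a pre-Lie algebra of level $k$.
\end{prop}

\begin{proof}
Let $\fg$ be the mode algebra of $L^k(X)$, and let $\fh$ be the sum of the spaces $[\fg_i,\fg_j]$ with $i,j\ge0$ and $i+j=k-1$. We will show that
\begin{equation}\label{top}
\fg_{k-1}=\fh+\sum_{x\in X}\CC x_{(0)}.
\end{equation}
Applying $T^{1-k}$ to \eqref{top} shows that $\fg_0$ is spanned by the letters and the elements $[a,b]_{i,j}$. The proposition then follows by induction on the number of letters in a monomial.

Let $\fn$ be the subalgebra generated by $\fg_1,\dots,\fg_{k-1}$. It is spanned by the brackets $u=[a_1,[a_2,\dots,a_r]\dots]$ of homogeneous elements with $1\le\deg a_i\le k-1$. If $r\ge2$, we write $u=[a,u']$ with $a=a_1$. For homogeneous $g\in\fg$ we have
\begin{equation}\label{leibniz}
[g,u]=[[g,a],u']+[a,[g,u']].
\end{equation}

First we claim that $\fp=\fg_{\le0}\oplus\fn$ is a subalgebra. Note that $\fp\supset\fg_{\le k-1}$, and hence $[a,\fp]\subset\fp$ whenever $1\le\deg a\le k-1$. We show that $[g,u]\in\fp$ for $g\in\fg_{\le0}$ by induction on $r$, the case $r=1$ being what we just noted. In \eqref{leibniz}, the element $[g,a]$ lies in $\fn$ or in $\fg_{\le0}$. So the first term lies in $\fp$, by induction in the latter case. The second term lies in $[a,\fp]$ by induction. This proves the claim.

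Next we claim that $[g,u]\in\fh$ whenever $\deg g+\deg u=k-1$. For $r=1$ this holds by the definition of $\fh$. For $r\ge2$, the first term of \eqref{leibniz} is in $\fh$ by induction on $r$, and the second is in $\fh$ because $1\le\deg a\le k-1$. It follows that the part of $[\fp,\fp]$ of degree $k-1$ is contained in $\fh$.

Finally, let $\fg^+$ be the subalgebra generated by the $x_{(m)}$ with $x\in X$ and $m\ge0$. These generators have degree $k-1-m$, so $\fg^+\subset\fp$. By \eqref{assoc}, $\fg^+$ contains $b_{(m)}$ for all $b\in L^k(X)$ and all $m\ge0$. By the gap it therefore contains $\fg_{k-1}$, which is spanned by the elements $b_{(\Delta_b-k)}$. Since $\fg^+$ is spanned by its generators and $[\fg^+,\fg^+]\subset[\fp,\fp]$, we obtain \eqref{top}.
\end{proof}

\section{Correlation functions and stable curves}\label{correlation}

In this section the letter $x_i$ may have any weight $\Delta_i\ge k$. We put $[n]=\{1,\dots,n\}$ and $\Delta_S=\sum_{i\in S}\Delta_i$. Let $L$ be the free Lie conformal algebra with gap $k$ on these letters, and let $V$ be its enveloping vertex algebra, with fields $x_i(z)=\sum_m(x_i)_{(m)}z^{-m-1}$. We use the following standard facts \cite{FBZ,Kac}.
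\begin{enumerate}
\item[(i)] $L\subset V$, and $V$ is isomorphic to the symmetric algebra of $L$ as a graded space. Any map of Lie conformal algebras from $L$ to a vertex algebra extends to $V$.
\item[(ii)] For a functional $\phi$ on $V[n]_w$, the series $\phi(x_1(z_1)\cdots x_n(z_n)\vac)$ is the expansion in $|z_1|>\dots>|z_n|$ of a rational function $f_\phi=p/\prod_{i<j}(z_i-z_j)^N$. Here $p$ is a polynomial, $N$ does not depend on $\phi$, and $f_\phi$ is homogeneous of degree $w-\Delta_{[n]}$. Reordering the fields gives the corresponding expansion of the same function.
\item[(iii)] (Existence theorem.) Suppose a space has a vector $\vac$, an operator $\partial$ killing $\vac$, and mutually local fields $x(z)$ with $[\partial,x(z)]=x'(z)$. Suppose that the series $x(z)\vac$ have no negative powers and linearly independent constant terms, and that the modes of the fields generate the space from $\vac$. Then these data extend to a vertex algebra structure.
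\end{enumerate}

For $B\subset[n]$ with $|B|\ge2$, let $\ord_B$ be the order of vanishing of a rational function along the subspace on which all the $z_i$, $i\in B$, are equal.

\begin{defn}
For $S\subset[n]$, let $F_S$ be the space of functions $f\in\CC[z_i,(z_i-z_j)^{-1}: i\ne j\in S]$ such that
$$\ord_Bf\ge k-\Delta_B\quad\mbox{for all } B\subset S \mbox{ with } |B|\ge2.$$
We set $F_\emptyset=\CC$ and $F_{\{i\}}=\CC[z_i]$. A homogeneous $f\in F_S$ has {\it weight} $\deg f+\Delta_S$.
\end{defn}

Each $F_S$ is graded with finite-dimensional pieces, and is stable under $D=\sum_i\partial/\partial z_i$. If $S\ne\emptyset$, all its weights are at least $k$; for $|S|\ge2$ this holds because $\deg f\ge\ord_Sf$.

\begin{prop}\label{functions}
The map $\phi\mapsto f_\phi$ is an isomorphism from the graded dual of $V[n]$ onto $F_{[n]}$. It preserves weights, carries the transpose of $\partial$ to $D$, and commutes with the permutations of the letters that preserve their weights.
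\end{prop}

\begin{proof}
The last sentence and injectivity follow from (ii) and translation covariance, since monomials in the modes of the $x_i$ span $V$.

We check that $f_\phi\in F_{[n]}$. Given $B$, order the fields so that those indexed by $B$ act first. The coefficient of $\prod_{i\in B}z_i^{e_i}$ in $\prod_{i\in B}x_i(z_i)\vac$ has weight $\Delta_B+\sum e_i$, so it vanishes if $\sum e_i<k-\Delta_B$. Hence the numerator $p$ vanishes to order at least $k-\Delta_B+N\binom{|B|}2$ on the subspace $\{z_i=0: i\in B\}$. The space of correlation functions is stable under $D$, so the same holds for $p(z_1+t,\dots,z_n+t)$ for all $t$. This says that $\ord_Bf_\phi\ge k-\Delta_B$.

For surjectivity, let $W_S$ be the graded dual of $F_S$ and let $W=\bigoplus_{S\subset[n]}W_S$. Take $\vac=1\in W_\emptyset$, and let $\partial$ be the transpose of $D$. For $i\notin S$ and $f\in F_{S\cup\{i\}}$, let $\iota_if$ be the Laurent expansion of $f$ at $z_i=\infty$. Its coefficients lie in $F_S$. Indeed, for $B\subset S$, the coefficients of the powers of $z_i$ in the numerator of $f$ vanish along the subspace for $B$ at least to the same order as the numerator, and the expansion of $(z_i-z_j)^{-1}$ has polynomial coefficients. For $u\in W_S$ we define
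$$\langle x_i(z_i)u,f\rangle=\langle u,\iota_if\rangle\quad\mbox{if } i\notin S,\qquad x_i(z_i)u=0\quad\mbox{if } i\in S.$$

The mode $(x_i)_{(m)}$ changes weights by $\Delta_i-m-1$. Weights are bounded below, so $x_i(z)$ is a field. The fields are mutually local, because $\iota_i\iota_j$ and $\iota_j\iota_i$ agree on functions without a pole along $z_i=z_j$. Translation covariance and the conditions on $x_i(z)\vac$ are immediate. The modes generate $W$, because a rational function with zero iterated expansion is zero. By (iii), $W$ is a graded vertex algebra.

The ideal $\bigoplus_{S\ne\emptyset}W_S$ is a Lie conformal algebra with gap $k$. So (i) gives a homomorphism $V\to W$ that respects the fields $x_i(z)$. A homogeneous $f\in F_{[n]}$ is a functional on $W_{[n]}$, and its pullback to $V[n]$ has correlation function $f$.
\end{proof}

Let $F^0\subset F_{[n]}$ be the subspace of translation-invariant functions. The conditions defining $F_{[n]}$ involve only the differences $z_i-z_j$, so
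\begin{equation}\label{split}
F_{[n]}=\CC[z_1+\dots+z_n]\otimes F^0.
\end{equation}

\begin{cor}\label{free}
Each $L[\alpha]$ is a free $\CC[\partial]$-module of finite rank, and this rank equals $\dim Z(L)[\alpha]$.
\end{cor}

\begin{proof}
By \eqref{split}, $D$ is surjective. Thus $\partial$ is injective on multilinear parts, and so on $L$ by Remark \ref{polar}. The module $L[\alpha]$ is generated by iterated products of letters, and by the gap only finitely many of these are nonzero. Being graded, it is free of finite rank. Let $Q$ be a graded complement of $\partial L$ in $L$. Then $L=Q+(\partial+H)L$ by induction on the weight, and comparing components of highest weight shows that this sum is direct.
\end{proof}

Now let $n\ge2$ and $Y=\Mbar_{0,n+1}$, with marked points $0,1,\dots,n$. We recall its description by Kapranov \cite{Kap}. The variety $Y$ is an iterated blow-up of the projectivization of $\CC^n/\CC(1,\dots,1)$ along the diagonal subspaces. Its boundary divisors $D_B$ are indexed by the subsets $B\subset[n]$ with $2\le|B|\le n-1$, and the order of vanishing along $D_B$ is $\ord_B$. The hyperplane class pulls back to the cotangent class $\psi_0$. The other cotangent classes, and the log canonical class $\kappa=K_Y+\sum_BD_B$, are
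\begin{equation}\label{classes}
\psi_i=-\psi_0+\sum_{B\ni i}D_B,\qquad \kappa=-(n-1)\psi_0+\sum_B(|B|-1)D_B.
\end{equation}
All the $\psi_i$ are nef and $\kappa$ is ample. By the case $q=0$ of \cite[Corollary 3.6]{KT},
\begin{equation}\label{vanishing}
H^j(Y,\kappa+M)=0\quad\mbox{for all } j>0 \mbox{ and all nef divisors } M.
\end{equation}

\begin{lem}\label{sections}
For $w\ge k$, the part of $F^0$ of weight $w$ is $H^0(Y,M_w)$, where
$$M_w=k\kappa+(w-k)\psi_0+\sum_{i=1}^n(\Delta_i-k)\psi_i.$$
The higher cohomology of $M_w$ vanishes.
\end{lem}

\begin{proof}
A translation-invariant function of degree $e$ with poles only on the diagonals is the same as a section of $\cO(e\psi_0)$ on the complement of the boundary. For such a function of weight $w\ge k$, the condition for $B=[n]$ holds automatically. The other conditions say that it is a global section of $(w-\Delta_{[n]})\psi_0+\sum_B(\Delta_B-k)D_B$. By \eqref{classes} this divisor is $M_w$. Since $M_w-\kappa$ is nef, \eqref{vanishing} applies.
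\end{proof}

By Corollary \ref{free}, $\ch L=g/(1-s)$, where $g=\sum_{\alpha\ne0}g_\alpha(s)y^\alpha$ and each $g_\alpha$ is a polynomial divisible by $s^k$. By (i),
\begin{equation}\label{exp}
\ch V=\exp\sum_{r\ge1}\frac{g(y_1^r,\dots,y_n^r;s^r)}{r(1-s^r)}.
\end{equation}
The {\it degree} of a rational function of $s$ is the degree of its numerator minus the degree of its denominator.

\begin{thm}\label{general}
For $|\alpha|\ge2$, the coefficient of $y^\alpha$ in $\ch V$ is a rational function of $s$ of degree at most $k-2$. Together with \eqref{exp} and the linear terms $\sum_iy_is^{\Delta_i}$ of $g$, this property determines $\ch L$ and $\ch V$.
\end{thm}

\begin{proof}
Pass to the polarized alphabet of $|\alpha|$ letters, and let $G=S_\alpha$. By Remark \ref{polar}, Proposition \ref{functions}, equation \eqref{split} and Lemma \ref{sections}, the coefficient equals
$$\frac{s^k}{1-s}\sum_{j\ge0}\chi_js^j,\qquad \chi_j=\sum_i(-1)^i\dim H^i(Y,M_k+j\psi_0)^G.$$
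The $|G|$-th power of the linearized bundle $\cO(\psi_0)$ descends to $Y/G$. So on each residue class of $j$ modulo $|G|$, the number $\chi_j$ is the Euler characteristic of a fixed coherent sheaf on $Y/G$ twisted by powers of a line bundle. It is therefore a polynomial in $j$ on each class. Hence $\sum_{j\ge0}\chi_js^j$ is a rational function of negative degree, which proves the first statement.

By \eqref{exp}, the same coefficient is $(g_\alpha+b_\alpha)/(1-s)$, where the rational function $b_\alpha$ depends only on the $g_\beta$ with $|\beta|<|\alpha|$. Thus $g_\alpha+b_\alpha$ has degree less than $k$. So $-g_\alpha$ is the sum of the terms of degree at least $k$ in the expansion of $b_\alpha$ at $s=\infty$.
\end{proof}

\section{A Witt formula}\label{wittsec}

From now on, all letters have weight $k$ again. We put $y=y_1+\dots+y_n$ and $v=\sum_\alpha v_\alpha y^\alpha$. By Corollary \ref{free}, $v_\alpha=g_\alpha(1)$.

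\begin{proof}[Proof of Theorem \ref{main3}]
Every statement about $s$ below refers to the coefficient of each monomial in the $y_i$. We have
$$\log C(s)=-\sum_{\alpha\ne0}\sum_{r\ge1}\frac{v_\alpha y^{r\alpha}}{r}\cdot\frac{s^r}{1-s^r}.$$
So $C(s)$ is rational and regular at infinity, with $C(\infty)=\prod_\alpha(1-y^\alpha)^{-v_\alpha}$. Put $R=C(s)\ch V^k(X)$. By \eqref{exp},
$$\log R=\sum_{\alpha\ne0}\sum_{r\ge1}\frac{y^{r\alpha}}r\cdot\frac{g_\alpha(s^r)-v_\alpha s^r}{1-s^r}.$$
Since $g_\alpha(1)=v_\alpha$, each fraction is a polynomial. Hence $R$ is polynomial in $s$.

The terms of $\ch V^k(X)$ of degree at most one in the $y_i$ are $1+ys^k/(1-s)$. So Theorem \ref{general} gives
$$\ch V^k(X)=(\delta_{k,1}-y)s^{k-1}+O(s^{k-2})\quad\mbox{as } s\to\infty.$$
Therefore $R$ has degree at most $k-1$, and its coefficient of $s^{k-1}$ is $(\delta_{k,1}-y)C(\infty)$.

At $s=0$, the gap gives $\ch V^k(X)=1+O(s^k)$, so $R\equiv C(s)$ modulo $s^k$. It follows that $R=c_0+\dots+c_{k-1}s^{k-1}$, which is \eqref{character}. Comparing the two expressions for the coefficient of $s^{k-1}$ gives \eqref{witt}. For $\alpha\ne0$, the coefficient of $y^\alpha$ on the left side of \eqref{witt} is $-v_\alpha$ plus a function of the $v_\beta$ with $|\beta|<|\alpha|$. Hence \eqref{witt} determines all the $v_\alpha$.
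\end{proof}

\begin{cor}\label{count}
$\dim Z(L^k(X))[n]=|\cC_k(n)|$.
\end{cor}

\begin{proof}
Let $\ell_m$ be the dimension of the multilinear part on $m$ letters, and work modulo $y_1^2,\dots,y_n^2$. Then $v=\sum_m\ell_my^m/m!$ and $C(s)=e^{-vs/(1-s)}$. Equation \eqref{witt} becomes
\begin{equation}\label{multilinear}
y=\delta_{k,1}-e^{-v}c_{k-1}=[s^{k-1}]\big(1-e^{-v/(1-s)}\big).
\end{equation}
As $n$ is arbitrary, this is an identity of power series in one variable $y$. Its right side is the series \eqref{inverse}, so the result follows from Theorem \ref{gd}.
\end{proof}

\begin{ex}
For $k=2$ we have $c_1=-v$. So $v=y\prod_\alpha(1-y^\alpha)^{-v_\alpha}$, which means that $v_\alpha$ is the number of rooted trees with $\alpha_i$ vertices labeled $x_i$. The character is
$$\ch V^2(X)=(1-vs)\prod_{\alpha\ne0}\prod_{j\ge1}(1-y^\alpha s^j)^{-v_\alpha}.$$
The free $\CC[\partial]$-module $L^2(X)[4]$ has $16$, $24$, $18$ and $6$ generators of weights $2$, $3$, $4$ and $5$, for a total of $4^3$.
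\end{ex}

\section{The proofs of Theorem \ref{main1} and Theorem \ref{main2}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
The first statement is Proposition \ref{structure}. By Proposition \ref{generate}, the natural map from the free pre-Lie algebra of level $k$ to $Z(L^k(X))$ is surjective. Proposition \ref{span} and Corollary \ref{count} now give
\begin{equation}\label{sandwich}
|\cC_k(n)|\ge\dim\PL_k(n)\ge\dim Z(L^k(X))[n]=|\cC_k(n)|.
\end{equation}
So the map is bijective on all multilinear parts. By Remark \ref{polar} it is an isomorphism.
\end{proof}

\begin{cor}\label{basis}
$\cC_k(n)$ is a basis for $\PL_k(n)$, and the operad $\PL_k$ is Koszul.
\end{cor}

\begin{proof}
The first statement follows from \eqref{sandwich}. In the reverse of the path-lexicographic order of \cite{DK2}, the relations of Lemma \ref{rewrite} have leading terms $x_1\rhd_d(x_2\rhd_ex_3)$ with $e\le d$. The tree monomials that avoid these terms are the combs, which are linearly independent. So the relations form a quadratic Gr\"obner basis, and an operad with such a basis is Koszul \cite{DK2,Ho}.
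\end{proof}

For $k=2$ the next corollary is a known property of free pre-Lie algebras; see \cite{Ch}. The argument is of the kind introduced in \cite{Do}.

\begin{cor}\label{liefree}
A free pre-Lie algebra of level $k$ is a free Lie algebra under $\rhd_0$.
\end{cor}

\begin{proof}
Call a comb {\it prime} if it is a single leaf or its root has nonzero color. Let $u_m$ be the number of prime combs on $m$ letters. Every comb is uniquely of the form $(\cdots(t_1\rhd_0t_2)\cdots)\rhd_0t_r$, where the $t_i$ are prime and $t_1$ contains the smallest letter, and every such expression is a comb. Hence
$$|\cC_k(n)|=\sum_\pi(|\pi|-1)!\prod_{B\in\pi}u_{|B|},$$
where the sum is over the set partitions $\pi$ of $X$.

For each $m$, choose an $S_m$-stable complement $Q(m)$ in $\PL_k(m)$ to the span of the elements $a\rhd_0b$. The prime combs span the quotient by these elements, so $\dim Q(m)\le u_m$. The free Lie algebra on $\bigoplus_mQ(m)\otimes_{S_m}(\CC X)^{\otimes m}$ maps onto the free pre-Lie algebra of level $k$. Its multilinear part has dimension $\sum_\pi(|\pi|-1)!\prod_B\dim Q(|B|)\le\dim\PL_k(n)$. So the map is an isomorphism, by Remark \ref{polar}.
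\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first statement follows from Corollary \ref{basis} and Theorem \ref{gd}. If a graded Lie conformal algebra $L$ is free over $\CC[\partial]$, then the Zhu algebra of its enveloping vertex algebra is the enveloping algebra $U(\fg_0)$ of the Lie algebra $\fg_0=Z(L)$ \cite[\S3]{DSK}. This applies to $L^k(X)$ by Corollary \ref{free}. By Theorem \ref{main1} and Corollary \ref{liefree}, the Lie algebra $\fg_0$ is free, so $U(\fg_0)$ is a free associative algebra.

By the Poincar\'e--Birkhoff--Witt theorem, $U(\fg_0)[n]$ has a basis of {\it forests of combs}. These are the products $t_1\cdots t_r$ of combs whose leaf sets partition $X$, ordered by their smallest letters. By Theorem \ref{gd}, the same forests form a basis for $\sP_k(n)$. For $k=2$, the algebra $\fg_0$ is the free pre-Lie algebra on $X$, whose enveloping algebra is the Grossman--Larson algebra \cite{CL,OG}.
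\end{proof}

\section{A perfect pairing}\label{pairing}

Let $n\ge1$, and add a letter $x_0$ to $X$. Let $V$ and $\fg$ be the free vertex algebra and the mode algebra on the enlarged alphabet. By Proposition \ref{functions} and Lemma \ref{sections},
$$\big(V[n+1]_k\big)^*=H^0(\Mbar_{0,n+2},k\kappa),$$
the space of $k$-canonical forms with poles of order at most $k$ along the boundary. We write $U(\fg_0)[n]$ for the part of the Zhu algebra that is multilinear in $x_1,\dots,x_n$ and does not involve $x_0$.

\begin{thm}\label{main4}
The pairing $(u,\phi)\mapsto\phi(ux_0)$ between $U(\fg_0)[n]$ and $H^0(\Mbar_{0,n+2},k\kappa)$ is perfect. In particular, the latter space has a basis dual to the forests of $k$-colored combs, and its dimension is $\dim\sP_k(n)$.
\end{thm}

\begin{proof}
By the gap, $\fg_{<0}$ kills $x_0$. So by the Poincar\'e--Birkhoff--Witt theorem, the part of $U(\fg)x_0$ of weight $k$ is $U(\fg_0)x_0$. If $\phi$ pairs to zero with $U(\fg_0)[n]$, it follows that $\phi(x_1(z_1)\cdots x_n(z_n)x_0)=0$. That is, $f_\phi$ vanishes at $z_0=0$. Since $f_\phi$ is translation invariant, $\phi=0$.

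It remains to compare dimensions. We use the one-variable series from the proof of Corollary \ref{count}. By \eqref{character}, the exponential generating function of the numbers $\dim V[m]_k$ is $-c_k$. Differentiating $C(s)=e^{-vs/(1-s)}$ and \eqref{multilinear} with respect to $v$ gives
$$-\frac{dc_k}{dv}=c_0+\dots+c_{k-1},\qquad \frac{dy}{dv}=e^{-v}(c_0+\dots+c_{k-1}).$$
Hence $-dc_k/dy=e^v$, which is the exponential generating function of the numbers $\dim U(\fg_0)[n]$. So $\dim V[n+1]_k=\dim U(\fg_0)[n]$.
\end{proof}

The part of weight two of an OZ vertex algebra is called its {\it Griess algebra}.

\begin{cor}\label{griess}
The component of multidegree $\alpha$ of the Griess algebra of $V^2(X)$ has dimension equal to the number of unrooted trees with $\alpha_i$ vertices labeled $x_i$. In particular, its multilinear part has dimension $n^{n-2}$.
\end{cor}

\begin{proof}
By \eqref{character}, the character of the Griess algebra is $-c_2=v-\frac12\big(v^2-v(y_1^2,\dots,y_n^2)\big)$. This is Otter's expression for unrooted trees in terms of rooted trees \cite{Ot}.
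\end{proof}

\section{Further discussion and questions}\label{questions}

The commutative product $a_{(1)}b$ yields only $15$ multilinear monomials in four letters, while Corollary \ref{griess} gives dimension $16$. So Griess algebras carry a natural operation of four arguments that is not a polynomial in this product.

Matching combs gives a linear isomorphism between $\Lie_k(n)$ and $\PL_k(n)$. For $k\ge2$ it does not respect the symmetric group, as one sees already at $n=2$. Our proof that the combs are independent in $\PL_k(n)$ is also indirect, since it passes through \eqref{vanishing}.

\begin{ques}
Is there an explicit family of forms on $\Mbar_{0,n+2}$ whose pairing with the forests of combs is triangular, in the manner of Liu's pairing between trees and graphs \cite{Liu}?
\end{ques}

Theorem \ref{general} allows generators of any weights, whereas Proposition \ref{generate} uses that they have weight exactly $k$.

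\begin{ques}
If $L$ is free with gap $k$ on generators of arbitrary weights, is $Z(L)$ a free pre-Lie algebra of level $k$ on a larger set?
\end{ques}

Feigin's conjecture was motivated by Haiman's diagonal harmonics, which also have dimension $(n+1)^{n-1}$ \cite{Ha}. We have not found a direct connection with that space. It cannot be an isomorphism of $S_n$-modules, even up to sign: for $n=3$, a transposition has trace $-2$ on $\sP_2(3)$, trace $2$ on the multilinear part of the Zhu algebra of $V^2(X)$, and trace $-4$ on the diagonal harmonics.

\end{document}
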